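\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cut[1]{\|#1\|_{\square}}
\newcommand\op[1]{\|#1\|_{\mathrm{op}}}

\begin{document}
\title{Strongly common graphs with\\ arbitrary chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is strongly common if every $2$-edge-coloring of $K_N$ has
asymptotically at least as many monochromatic copies of $H$ as the random
coloring with the same color densities. The known examples have been Sidorenko
graphs and odd cycles. We show that every connected triangle-free graph becomes
strongly common when it is joined by one edge to a complete bipartite graph of
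polynomial size. Hence, apart from the triangle, the subgraphs of strongly common
graphs are precisely the triangle-free graphs. We also determine all pairs that
occur as the girth and the chromatic number of a strongly common graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By Ramsey's Theorem, a positive proportion of the copies of a fixed graph $H$ in
a large $2$-edge-colored complete graph are monochromatic. The graph $H$ is
\emph{common} if this proportion is asymptotically smallest for the uniformly
random coloring. The triangle is common by a result of Goodman~\cite{Goo59}, and
Burr and Rosta~\cite{BurR80} conjectured that all graphs are. Their conjecture was
refuted by Sidorenko~\cite{Sid89} and by Thomason~\cite{Tho89}, and Jagger,
\v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JagST96} proved that no common graph
contains $K_4$. The first common graph with chromatic number four was found
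in~\cite{HatHKNR12}. Kr\'al', Volec and Wei~\cite{KraVW} constructed common graphs
with every chromatic number, and Ko and Lee~\cite{KoL} made them highly connected.

Goodman's argument gives more than the commonness of $K_3$: it compares a coloring
with the random coloring that uses the colors in the same proportions.
Following Behague, Morrison and Noel~\cite{BehMN}, we call $H$ \emph{strongly
common} if every coloring of $K_N$ with color densities $p$ and $1-p$ contains at
least
\[\left(p^{\|H\|}+(1-p)^{\|H\|}-o(1)\right)N^{|H|}\]
labeled monochromatic copies of $H$, where $|H|$ and $\|H\|$ are the numbers of
vertices and edges of $H$. Every \emph{Sidorenko} graph has this property, since
by definition the corresponding bound holds for each color separately. Sidorenko
graphs are bipartite. Behague, Morrison and Noel showed that $C_5$ is strongly
common and raised the problem of classifying strongly common graphs.

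The problem has been solved for graphs of odd girth. Kim and Lee~\cite{KimL}
proved that all odd cycles are strongly common, and Chen and Ma~\cite{CheM} that
no graph with a triangle and a further edge is. Versteegen~\cite{Ver} then showed
that, up to isolated vertices, \emph{every strongly common graph of odd girth is a
cycle}. He pointed out that the case of even girth is completely open. As far as
we know, no non-bipartite strongly common graph of even girth has been found, and
so no strongly common graph with chromatic number at least four. We show that such
graphs are abundant.

\begin{theorem}
\label{thm:main}
Let $F$ be a connected triangle-free graph and let $n\ge(2|F|+10^4)^4$. Every
graph obtained from disjoint copies of $F$ and $K_{2n,2n}$ by adding one edge
between them is strongly common.
\end{theorem}

This determines which subgraphs are forbidden in strongly common graphs.

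\begin{corollary}
\label{cor:sub}
A graph $F$ without isolated vertices is a subgraph of a strongly common graph if
and only if $F$ is triangle-free or $F=K_3$. Moreover, for every $r$, every
triangle-free graph $F$ is an induced subgraph of an $r$-connected strongly common
graph with chromatic number $\max\{2,\chi(F)\}$.
\end{corollary}

Our second theorem shows that Versteegen's result is the only restriction on the
girth and the chromatic number.

\begin{theorem}
\label{thm:girth}
Let $g\ge3$ and $\ell\ge2$. There exists a connected strongly common graph with
girth $g$ and chromatic number $\ell$ if and only if $g$ is even or $\ell=3$.
\end{theorem}

The proofs build on the idea that Kr\'al', Noel, Norin, Volec and
Wei~\cite{KraNNVW22} used to find non-bipartite graphs that are common for $k$
colors, and that was developed further in~\cite{KraVW}. A small non-bipartite
graph is attached to a large complete bipartite graph. If a color class is nearly
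quasirandom, a local argument applies. If it is not, then either the surplus of
complete bipartite graphs outweighs the loss on the small graph, or the color
class has a sparse part, in which another color supplies enough copies.

In~\cite{KraNNVW22,KraVW}, a color of very small density can be ignored. This is
not possible for strongly common graphs, since the term $(1-p)^{\|H\|}$ must be
accounted for however small $1-p$ is. We show that any deficit in the minority
color is paid for by a surplus in the majority color. The main new tool for
Theorem~\ref{thm:main} is a counting lemma for triangle-free graphs
(Lemma~\ref{lm:count}). Its relative error does not depend on the density and is
linear in the surplus of complete bipartite graphs. The phenomenon is specific to
two colors: with three, no non-bipartite graph has the analogous property (see
Section~\ref{sec:open}).

\section{Preliminaries}
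\label{sec:prelim}

We work with graph limits and refer to~\cite{Lov12} for background. Logarithms are
natural. A \emph{kernel} is a bounded symmetric measurable function on $\Omega^2$,
where $\Omega$ is a standard probability space, and a \emph{graphon} is a kernel
with values in $[0,1]$. For a graph $H$ and a kernel $W$, let
\[t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\dd x_{V(H)}.\]
The \emph{density} of $W$ is $t(K_2,W)$. The \emph{degree} of $x\in\Omega$ is
$\int W(x,y)\dd y$, and the \emph{minimum degree} is the essential infimum of the
degrees. In this language, $H$ is strongly common if and only if every graphon $W$
with density $p$ satisfies
\begin{equation}
t(H,W)+t(H,1-W)\ge p^{\|H\|}+(1-p)^{\|H\|}.\label{eq:strong}
\end{equation}
If $p>0$, we write $\tau(H,W)=t(H,W)/p^{\|H\|}$ for the normalized density.

If $H$ has a root, then $t_x(H,W)$ and $\tau_x(H,W)$ denote the same quantities
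with the variable of the root fixed to $x$. The graph $H\oplus H'$ is obtained by
identifying the roots of disjoint copies of $H$ and $H'$. For a rooted graph $F$,
let $F^+$ be the graph obtained by adding a new vertex adjacent only to the root of
$F$. The new vertex is the root of $F^+$.

We view kernels also as compact operators on $L_2(\Omega)$. For even $g\ge4$, the
number $t(C_g,U)^{1/g}$ is the Schatten $g$-norm of $U$. It is at least the
operator norm $\op{U}$, which is at least the cut norm
$\cut{U}=\sup_{S,T}|\int_{S\times T}U|$. In particular, $\tau(C_g,W)\ge1$ for
graphons of positive density. The Counting Lemma~\cite[Lemma 10.23]{Lov12} states
that $|t(H,W)-t(H,W')|\le\|H\|\cdot\cut{W-W'}$ for all graphons $W$ and $W'$.

Let $I$ be a non-empty independent set of $H$. The \emph{$s$-fold reflection} of
$H$ along $I$ consists of $s$ copies of $H$ with the corresponding vertices of $I$
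identified. This graph $H'$ has $s\|H\|$ edges, has the same chromatic number as
$H$, contains $H$ as an induced subgraph, and is connected if $H$ is. By Jensen's
Inequality, every graphon $W$ satisfies
\begin{equation}
t(H',W)\ge t(H,W)^s.\label{eq:reflect}
\end{equation}

We use weighted subgraphons as in~\cite{KraNNVW22}. For measurable
$h:\Omega\to[0,1]$ with $\|h\|_1>0$, let $W[h]$ be the function $W$ regarded as a
graphon with respect to the probability measure with density $h/\|h\|_1$. Then
\begin{equation}
t(H,W)\ge\|h\|_1^{|H|}\,t(H,W[h]).\label{eq:sub}
\end{equation}
We say that $W$ has a \emph{$(\delta,\alpha)$-sparse part} if there exists $h$ with
$\|h\|_1\ge\alpha$ such that the density of $W[h]$ is at most $\delta$. Note that
if $W[h]$ has a $(\delta,\alpha)$-sparse part, then $W$ has a
$(\delta,\alpha\|h\|_1)$-sparse part.

The first lemma is a graphon form of the usual passage to a subgraph of large
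minimum degree.

\begin{lemma}
\label{lm:mindeg}
For every graphon $W$ with density $p>0$, there exists $h$ with
$z=\|h\|_1\ge p^2$ such that the density $p'$ of $W[h]$ is at least $p/\sqrt z$
and the minimum degree of $W[h]$ is at least $3p'/4$.
\end{lemma}

\begin{proof}
For non-zero $h:\Omega\to[0,1]$, let $\Phi(h)=\langle h,Wh\rangle/\|h\|_1^{3/2}$,
which is the density of $W[h]$ multiplied by $\|h\|_1^{1/2}$. We have $\Phi(1)=p$,
and $\Phi(h)<p$ if $\|h\|_1<p^2$. The functions $h$ with $\|h\|_1\ge p^2$ form a
weakly compact subset of $L_2(\Omega)$, and $\Phi$ is weakly continuous on it
because $W$ is compact. So $\Phi$ attains its maximum at some $h$, and this $h$
satisfies $z\ge p^2$ and $p'\sqrt z\ge p$.

For every measurable set $A$, the derivative of $\Phi(h-\varepsilon h1_A)$ at
$\varepsilon=0$ is non-positive. This says that
$\int_Ah\cdot Wh\ge\frac34p'z\int_Ah$. Since the degree of $x$ in $W[h]$ is
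$(Wh)(x)/z$, the lemma follows.
\end{proof}

The next lemma is a rooted version of the standard fact that graphs without sparse
parts contain many cliques; similar statements are used in~\cite{KraNNVW22,KraVW}.
For a positive integer $s$, we set
\[\delta_s=\frac1{32s^2},\qquad\alpha_s=(\delta_s/8)^s\qquad\mbox{and}\qquad
\eta_s=(\delta_s/8)^{s^2}.\]

\begin{lemma}
\label{lm:rooted}
Let $F$ be a rooted graph with at most $s$ vertices, and let $W$ be a graphon with
density $p$ and minimum degree at least $1/4$. Then
\begin{itemize}
\item $t_x(F^+,W)\ge\eta_s$ for almost every $x$, or
\item $p<1-2\delta_s$ and $W$ has a $(\delta_s,\alpha_s)$-sparse part.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\delta=\delta_s$. We first show by induction on $j$ that, for every $h$ with
$z=\|h\|_1>0$, either $W$ has a $(\delta,z(\delta/2)^j)$-sparse part or
$t(K_j,W[h])\ge(\delta/2)^{j^2}$. This is trivial if $j=1$ or if the density of
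$W[h]$ is at most $\delta$. Otherwise, the set $X=\{x:(Wh)(x)\ge\delta z/2\}$
satisfies $\int_Xh\ge\delta z/2$. We apply induction to the functions
$h\cdot W(x,\cdot)$ with $x\in X$. Either one of them yields the required sparse
part, or
\[z^jt(K_j,W[h])\ge\frac{\delta z}2\left(\frac{\delta z}2\right)^{j-1}
\left(\frac\delta2\right)^{(j-1)^2}\ge z^j\left(\frac\delta2\right)^{j^2}.\]

Now let $x$ have degree $z\ge1/4$ and let $h=W(x,\cdot)$. Observe that
\[t_x(F^+,W)\ge z^{|F|}t(F,W[h])\ge4^{-s}t(K_s,W[h]).\]
If $p\ge1-2\delta$, then the density of $1-W[h]$ is at most
$2\delta/z^2\le1/s^2$. So $t(K_s,W[h])\ge1/2$ by the union bound, and
$t_x(F^+,W)\ge\eta_s$. If $p<1-2\delta$, the claim above with $j=s$ gives either
$t_x(F^+,W)\ge\eta_s$ or a $(\delta,\alpha_s)$-sparse part.
\end{proof}

The following lemma bounds the cost of attaching $F$ to another graph. It is
essential that the bound does not depend on the other graph.

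\begin{lemma}
\label{lm:attach}
Let $W$ be a graphon with density $p>0$ and minimum degree at least $3p/4$, and let
$0\le\kappa\le p^2/48$. Let $F$ be a rooted graph such that
\[\tau(G,W)\ge1-\kappa\quad\mbox{and}\quad\tau(G\oplus G,W)\le1+\kappa
\qquad\mbox{for $G\in\{F,F^+\}$.}\]
If rooted graphs $B$ and $B'$ satisfy $\tau_x(B',W)\ge\tau_x(B,W)^2$ for every $x$,
then
\[\tau(F^+\oplus B',W)\ge\frac{\tau(B,W)^2}{1+7\kappa}.\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=\tau_x(F,W)$ and $\psi(x)=\tau_x(F^+,W)$. By the assumption, both
$\|\varphi-1\|_2^2$ and $\|\psi-1\|_2^2$ are at most $3\kappa\le p^2/16$. Hence,
for almost every $x$,
\[\psi(x)=\frac1p\int W(x,y)\varphi(y)\dd y\ge\frac34-\frac{\|\varphi-1\|_1}p
\ge\frac12.\]
The identity $1/\psi=2-\psi+(\psi-1)^2/\psi$ now gives $\int1/\psi\le1+7\kappa$.
By the Cauchy--Schwarz Inequality,
\[\tau(B,W)^2\le\int\psi(x)\tau_x(B,W)^2\dd x\cdot\int\frac{\dd x}{\psi(x)}
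\le(1+7\kappa)\,\tau(F^+\oplus B',W).\qedhere\]
\end{proof}

Finally, we need a measure of the distance from a constant graphon that is the same
for both colors. For a graphon $W$ with density $p$ and even $g\ge4$, let $U=W-p$
and $u(x)=\int U(x,y)\dd y$, and define
\[\gamma_g(W)=t(C_g,U)+\|u\|_2^2\qquad\mbox{and}\qquad
\omega_g(W)=t(C_g,W)-p^g.\]
Note that $\gamma_g(W)=\gamma_g(1-W)$ and $\gamma_g(W)\ge\cut{W-p}^g$.

\begin{lemma}
\label{lm:stable}
If $W$ is a graphon with density $p\ge1/3$ and $g\ge4$ is even, then
$\gamma_g(W)\le12^g\omega_g(W)$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_g(W)$. The degree function of $W$ is $p+u$, so
\[t(C_g,W)\ge\op{W}^g\ge(p^2+\|u\|_2^2)^{g/2}\ge p^g+p^{g-2}\|u\|_2^2,\]
which gives $\|u\|_2^2\le3^{g-2}\omega$.

Let $J$ be the orthogonal projection onto constant functions, let $P=\mathrm{Id}-J$,
and let $U_0=PWP$, which is the kernel $U(x,y)-u(x)-u(y)$. The operator $pJ+U_0$ is
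the average of $W$ and its conjugate by the unitary operator $J-P$. Hence its
Schatten $g$-norm is at most that of $W$, i.e., $p^g+t(C_g,U_0)\le t(C_g,W)$. The
triangle inequality now yields $t(C_g,U)^{1/g}\le\omega^{1/g}+2\|u\|_2$. Since
$\|u\|_2\le1$, we conclude that
\[\gamma_g(W)\le2^{g-1}\omega+(2^{2g-1}+1)\|u\|_2^2\le12^g\omega.\qedhere\]
\end{proof}

\section{A criterion for strongly common graphs}
\label{sec:criterion}

Both of our constructions are analyzed using the proposition below. It gives a
slightly stronger property than~\eqref{eq:strong}. Call a graph $H$ \emph{robust}
if every graphon $W$ with density $p\ge1/2$ satisfies both~\eqref{eq:strong} and
\[\max\{t(H,W),t(H,1-W)\}\ge p^{\|H\|}.\]
As~\eqref{eq:strong} is symmetric in the colors, robust graphs are strongly common.

\begin{proposition}
\label{prop:criterion}
Let $g\ge4$ be even, $\delta\in(0,1/6]$ and $\alpha\in(0,1)$. Let $H$ be a graph
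with $e$ edges such that
\begin{equation}
e\ge2|H|+2g\qquad\mbox{and}\qquad(\alpha/9)^{|H|}(1+\delta)^e\ge2.\label{eq:dense}
\end{equation}
Suppose that the following two conditions hold.
\begin{itemize}
\item[(a)] If $W$ is a graphon with density $p\ge1/3$ and minimum degree at least
$3p/4$, then $\tau(H,W)\ge\tau(C_g,W)$, or $p<1-2\delta$ and $W$ has a
$(\delta,\alpha)$-sparse part.
\item[(b)] If $W$ is a graphon with density $1-q$, where $0<q\le1/3$, then
\[t(H,1-W)\ge q^e-q^{e/2}\omega_g(W)/2.\]
\end{itemize}
Then $H$ is robust.
\end{proposition}

\begin{proof}
We first remove the degree assumption from~(a). We claim that every graphon $W$
with density $p\ge1/3$ satisfies one of the following:
\begin{itemize}
\item[(i)] $t(H,W)\ge p^e(1+\omega_g(W)/2)$, or
\item[(ii)] $p<1-2\delta$ and $W$ has a $(\delta,\alpha/9)$-sparse part.
\end{itemize}
Take $h$, $z$ and $p'$ from Lemma~\ref{lm:mindeg}, and note that $z\ge1/9$ and
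$p'\ge p$. If the second conclusion of~(a) holds for $W[h]$, then~(ii) holds.
Otherwise, set $y=z^{-g}\tau(C_g,W[h])$. Using~\eqref{eq:sub} and~\eqref{eq:dense},
we obtain that
\[t(H,W)\ge z^{|H|}(p')^e\tau(C_g,W[h])\ge p^ez^{|H|-e/2}\tau(C_g,W[h])\ge p^ey.\]
Since $\prod_ih(x_i)\ge1-\sum_i(1-h(x_i))$ and $z^2p'\le p$, we also have
\[t(C_g,W)\le z^gt(C_g,W[h])+g(1-z)\le p^gy+g(1-z).\]
As $g(1-z)\le z^{-g}-1\le y-1$, it follows that $\omega_g(W)\le2(y-1)$. This
proves~(i).

We next observe that
\begin{equation}
t(H,1-W)\ge2(1-2\delta)^e\quad\mbox{if $W$ has a $(\delta,\alpha/9)$-sparse part.}
\label{eq:sparse}
\end{equation}
Indeed, let $h$ witness the sparse part. The graphon $(1-W)[h]$ has density at least
$1-\delta$, so it satisfies~(i). Hence $t(H,1-W)\ge(\alpha/9)^{|H|}(1-\delta)^e$,
and~\eqref{eq:sparse} follows from~\eqref{eq:dense} and
$1-\delta\ge(1+\delta)(1-2\delta)$.

Now fix a graphon $W$ with density $p\ge1/2$ and let $q=1-p$. The case $q=0$ is
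trivial. If $W$ satisfies~(ii), then $t(H,1-W)\ge2p^e$ by~\eqref{eq:sparse}, which
gives both required inequalities. So we may assume that $W$ satisfies~(i). Then
$t(H,W)\ge p^e$, and it remains to verify~\eqref{eq:strong}.

If $q\le1/3$, then $\sqrt q\le p$, and we obtain~\eqref{eq:strong} by adding~(i)
and~(b). If $q>1/3$, we apply the claim to $1-W$. In case~(i), we have
$t(H,1-W)\ge q^e$. In case~(ii), the inequality~\eqref{eq:sparse} applied to $1-W$
yields $t(H,W)\ge2(1-2\delta)^e\ge2p^e$, because $p<2/3\le1-2\delta$.
So~\eqref{eq:strong} holds in both cases.
\end{proof}

\section{Triangle-free graphs}
\label{sec:triangle}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:sub}. Fix a
connected triangle-free graph $F$, let $m=2|F|+10^4$, and let $n\ge m^4$. After
choosing the roots suitably, the graph from Theorem~\ref{thm:main} is
$H=F^+\oplus K_{2n,2n}$.

For a graphon $W$ with positive density, define
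\[\theta(W)=\frac{\log\tau(K_{m,m},W)}{m^2}.\]
The number $t(K_{a,b},W)^{1/b}$ is the $L_b$-norm of the function
$(x_1,\ldots,x_a)\mapsto\int\prod_iW(x_i,y)\dd y$. Hence $\tau(K_{a,b},W)^{1/(ab)}$
is non-decreasing in both $a$ and $b$. In particular, $\theta(W)\ge0$ and, writing
$\theta=\theta(W)$,
\begin{equation}
\begin{split}
\tau(K_{a,b},W)&\le\exp(ab\theta)\quad\mbox{if $a,b\le m$,}\\
\tau(K_{a,b},W)&\ge\exp(ab\theta)\quad\mbox{if $a,b\ge m$.}
\end{split}\label{eq:mono}
\end{equation}
We will use the following reverse Sidorenko inequality.

\begin{theorem}[Sah, Sawhney, Stoner and Zhao~\cite{SahSSZ20}]
\label{thm:reverse}
Let $G$ be a triangle-free graph, and let $d_v$ denote the degree of a vertex $v$.
Every graphon $W$ satisfies
\[t(G,W)\le\prod_{vw\in E(G)}t(K_{d_v,d_w},W)^{1/(d_vd_w)}.\]
\end{theorem}

Our counting lemma turns this upper bound into a lower bound. Deducing two-sided
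counts from one-sided hypotheses is also the theme of the counting lemma of Filmus,
Hatami, Hosseini and Kelman~\cite{FilHHK24}. What we need here is an error term
that is linear in $\theta$.

\begin{lemma}
\label{lm:count}
Let $W$ be a graphon with positive density such that $\theta=\theta(W)\le1/m^2$,
and let $G$ be a triangle-free graph. If $|G|\le m$, then
$\tau(G,W)\le1+m^2\theta/2$. If $|G|\le m/2$, then $\tau(G,W)\ge1-m^4\theta/8$.
\end{lemma}

\begin{proof}
Set $\varepsilon=m^2\theta/2$. If $|G|\le m$, then $\|G\|\le m^2/4$ by Mantel's
Theorem. So Theorem~\ref{thm:reverse} and~\eqref{eq:mono} yield
$\tau(G,W)\le\exp(m^2\theta/4)\le1+\varepsilon$.

We now prove by induction on $k=|G|\le m/2$ that $\tau(G,W)\ge1-k^2\varepsilon$,
which implies the second statement. This is clear if $G$ has no edges. Otherwise,
let $v$ be a vertex with non-empty neighborhood $S$, and note that $S$ is
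independent. Let $p$ be the density of $W$ and define functions on $\Omega^S$ by
\begin{align*}
a(x_S)&=\int\prod_{w\in S}\frac{W(y,x_w)}p\dd y,\\
b(x_S)&=\int\prod_{ww'\in E(G-v)}\frac{W(x_w,x_{w'})}p\dd x_{V(G-v)\setminus S}.
\end{align*}
Then $\tau(G,W)=\int ab$.

We have $\int a=\tau(K_{1,|S|},W)\ge1$ by Jensen's Inequality, and
$\int b=\tau(G-v,W)\ge1-(k-1)^2\varepsilon$ by induction. The integrals $\int a^2$
and $\int b^2$ are the normalized densities of $K_{2,|S|}$ and of the $2$-fold
reflection of $G-v$ along $S$. Both graphs are triangle-free and have at most $m$
vertices, so both integrals are at most $1+\varepsilon$. It follows that
\[\|a-1\|_2^2\le\varepsilon\qquad\mbox{and}\qquad
\|b-1\|_2^2\le\left(1+2(k-1)^2\right)\varepsilon\le(2k-1)^2\varepsilon.\]
By the Cauchy--Schwarz Inequality,
\begin{align*}
\tau(G,W)&=\int a+\int b-1+\int(a-1)(b-1)\\
&\ge1-(k-1)^2\varepsilon-(2k-1)\varepsilon=1-k^2\varepsilon.\qedhere
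\end{align*}
\end{proof}

We can now treat graphons that are close to being constant. The next lemma applies
to all positive densities, with the same $n$.

\begin{lemma}
\label{lm:local}
If $W$ is a graphon with density $p>0$ and minimum degree at least $3p/4$ such that
$\theta(W)\le p^2/(6m^4)$, then $\tau(H,W)\ge\tau(C_4,W)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(W)$. Since $|F^+|\le m/2$, Lemma~\ref{lm:count} shows that $F$
satisfies the assumption of Lemma~\ref{lm:attach} with
$\kappa=m^4\theta/8\le p^2/48$. Let $B'=K_{2n,2n}$, and let $B=K_{2n,n}$ be rooted
in the part of size $2n$. The graph $B'$ is the $2$-fold reflection of $B$ along
this part, so $\tau_x(B',W)\ge\tau_x(B,W)^2$ by Jensen's Inequality.
Lemma~\ref{lm:attach} and~\eqref{eq:mono} give
\[\tau(H,W)\ge\frac{\exp(4n^2\theta)}{1+7\kappa}\ge\exp\left((4n^2-m^4)\theta\right)
\ge\exp(4\theta)\ge\tau(C_4,W).\qedhere\]
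\end{proof}

For the remaining graphons, the surplus of complete bipartite graphs suffices unless
there is a sparse part.

\begin{lemma}
\label{lm:far}
Let $W$ be a graphon with density $p\ge1/3$ and minimum degree at least $3p/4$ such
that $\theta(W)>p^2/(6m^4)$. Then $\tau(H,W)\ge\tau(C_4,W)$, or $p<1-2\delta_m$ and
$W$ has a $(\delta_m,\alpha_m)$-sparse part.
\end{lemma}

\begin{proof}
Write $\theta=\theta(W)$. By Lemma~\ref{lm:rooted}, we may assume that
$t_x(F^+,W)\ge\eta_m$ for almost every $x$. We have
\[n^2\theta\ge m^4/54\ge m^2\log(256m^2)=\log(1/\eta_m).\]
Hence, by~\eqref{eq:mono},
\[\tau(H,W)\ge\eta_m\tau(K_{2n,2n},W)\ge\exp(3n^2\theta)\ge\tau(C_4,W).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $H$ is robust by applying Proposition~\ref{prop:criterion} with $g=4$,
$\delta=\delta_m$ and $\alpha=\alpha_m$. Let $e=\|H\|$. Since $e\ge4n^2$ and
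$|H|\le5n$, the first inequality in~\eqref{eq:dense} holds. So does the second,
because $n\ge m^4$ and $m\ge10^4$ give
\[e\log(1+\delta)-|H|\log\frac9\alpha
\ge n\left(\frac{m^2}{16}-5m\log(256m^2)-15\right)\ge1.\]
Condition~(a) follows from Lemmas~\ref{lm:local} and~\ref{lm:far}.

To verify~(b), let $W$ be a graphon with density $1-q$, where $0<q\le1/3$. Set
$V=1-W$ and $\sigma=\cut{V-q}$. If $\sigma>q^{2m^2}$, then Lemma~\ref{lm:stable}
yields
\[\omega_4(W)\ge12^{-4}\sigma^4\ge2q^{8m^2+10}\ge2q^{e/2},\]
and the right side of the inequality in~(b) is non-positive.

Suppose that $\sigma\le q^{2m^2}$. By the Counting Lemma,
$\tau(K_{m,m},V)\le1+m^2q^{m^2}$, and so $\theta(V)\le q^{m^2}\le q^2/(6m^4)$. Apply
Lemma~\ref{lm:mindeg} to $V$ to get $h$ and $z$ such that $V[h]$ has density
$q'\ge q/\sqrt z$. By~\eqref{eq:sub}, we have
$t(K_{m,m},V[h])\le z^{-2m}t(K_{m,m},V)$, which implies that
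\[\theta(V[h])\le\theta(V)+\left(\frac2m-\frac12\right)\log\frac1z\le\theta(V)
\le\frac{(q')^2}{6m^4}.\]
Thus Lemma~\ref{lm:local} applies to $V[h]$, and
\[t(H,V)\ge z^{|H|}(q')^e\ge z^{|H|-e/2}q^e\ge q^e.\]
This establishes~(b) and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
The graph $K_3$ is strongly common, and no graph with a triangle and a further edge
is~\cite{CheM,Ver}. So it is enough to prove the second statement.

Let $F$ be triangle-free. Add a vertex with one neighbor in each component of $F$,
and apply Theorem~\ref{thm:main} to the resulting graph. By the proof of the
theorem, we obtain a connected robust graph that has chromatic number
$\max\{2,\chi(F)\}$ and contains $F$ as an induced subgraph. Ko and Lee~\cite{KoL}
proved that, for every $r$, every connected graph with at least one edge can be made
$r$-connected by finitely many reflections along independent sets. It therefore
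suffices to check that reflections preserve robustness.

By~\eqref{eq:reflect}, we need the following: if $x\ge y\ge0$, $x\ge P\ge Q\ge0$ and
$x+y\ge P+Q$, then $x^s+y^s\ge P^s+Q^s$ for every positive integer $s$. This is clear
if $y\ge Q$, and otherwise
\[x^s-P^s\ge sP^{s-1}(x-P)\ge sQ^{s-1}(Q-y)\ge Q^s-y^s.\qedhere\]
\end{proof}

\section{Graphs of even girth}
\label{sec:girth}

This section contains the proof of Theorem~\ref{thm:girth}. Fix an even integer
$g\ge4$. We replace the complete bipartite graph by many cycles of length $g$, and
then use reflections to obtain the large average degree required
by~\eqref{eq:dense}. The counting lemma for this setting uses the expansion around a
constant graphon that underlies the results on the local Sidorenko property
in~\cite{Lov11,FoxW17}.

\begin{lemma}
\label{lm:expand}
Let $G$ be a graph such that each of its cycles either has length at least $3g$, or
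has length $g$ and at most one vertex of degree larger than two. Every graphon $W$
with density $p$ satisfies
\[\left|t(G,W)-p^{\|G\|}\right|\le2^{\|G\|}\gamma_g(W).\]
\end{lemma}

\begin{proof}
Let $U$ and $u$ be as in the definition of $\gamma_g(W)$, and note that $|U|\le1$.
We have $t(G,W)=\sum_Sp^{\|G\|-\|S\|}t(S,U)$, where the sum is over the spanning
subgraphs $S$ of $G$. So it is enough to show that $|t(S,U)|\le\gamma_g(W)$ whenever
$S$ has an edge.

Suppose that $S$ contains a cycle of length $g$. Integrating over $g-1$ of its
vertices that have degree two produces the factor $t_x(C_g,U)$, which is
non-negative because $g$ is even. All other factors have absolute value at most one,
so $|t(S,U)|\le t(C_g,U)$.

Suppose next that $S$ contains a cycle but none of length $g$. A shortest cycle of
$S$ is induced and has length at least $3g$, so $S$ has an induced matching with $g$
edges. Fix the variables of all vertices outside the matching. The remaining integral
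is a product of a constant of absolute value at most one and $g$ factors of the form
$\langle a,Ub\rangle$ with $|a|,|b|\le1$. Hence $|t(S,U)|\le\op{U}^g\le t(C_g,U)$.

Finally, let $S$ be a forest. If one of its components is a single edge, then
$t(S,U)=0$. Otherwise, $S$ has two non-adjacent leaves. Integrating over them produces
a factor $u(x_v)u(x_w)$, where possibly $v=w$, and so $|t(S,U)|\le\|u\|_2^2$.
\end{proof}

\begin{lemma}
\label{lm:seed}
Let $F$ be a rooted graph with $s$ vertices and no cycle shorter than $3g$. Let $B_r$
consist of $r$ cycles of length $g$ that share only the root. If $r$ is sufficiently
large, then $G=F^+\oplus B_{2r}$ satisfies condition~(a) of
Proposition~\ref{prop:criterion} with $\delta=\delta_s$ and $\alpha=\alpha_s$.
\end{lemma}

\begin{proof}
Set $K=12^g\cdot6^{2\|F^+\|}$, and let $r\ge4K$ be such that
$(1+1/(432K))^r\ge1/\eta_s$. Let $W$ be a graphon with density $p\ge1/3$ and minimum
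degree at least $3p/4$. Write $\tau(C_g,W)=1+a$, and note that $\omega_g(W)\le a$.
Since $\tau_x(B_j,W)=\tau_x(C_g,W)^j$, Jensen's Inequality gives
$\tau(B_j,W)\ge(1+a)^j$ for every $j$.

Suppose that $Ka\le1/432$, which implies $Ka\le p^2/48$. By Lemmas~\ref{lm:expand}
and~\ref{lm:stable}, the normalized densities of $F$, $F^+$, $F\oplus F$ and
$F^+\oplus F^+$ differ from one by at most $Ka$. Lemma~\ref{lm:attach} with
$\kappa=Ka$, $B=B_r$ and $B'=B_{2r}$ yields
\[\tau(G,W)\ge\frac{(1+a)^{2r}}{1+7Ka}\ge(1+a)^{2r-7K}\ge1+a.\]
If $Ka>1/432$, we apply Lemma~\ref{lm:rooted}. Either the second conclusion of~(a)
holds, or $\tau(G,W)\ge\eta_s(1+a)^{2r}\ge1+a$.
\end{proof}

\begin{lemma}
\label{lm:thicken}
Let $G$ be a graph of girth $g$ and let $D\ge1$. There exists a graph $H$ of girth $g$
with $\|H\|\ge D|H|$ that is obtained from $G$ by a sequence of $2$-fold reflections.
\end{lemma}

\begin{proof}
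Let $\Delta$ be the larger of $8D$ and the maximum degree of $G$. We start with $H=G$
and maintain that $H$ has girth $g$ and maximum degree at most $\Delta$.

If $\|H\|<D|H|$, then at least half of the vertices of $H$ have degree at most $4D$.
Among them, greedily choose a set $I$ of at least $|H|/(2\Delta^g)$ vertices with
pairwise distances at least $g/2$, and reflect $H$ along $I$. Only the degrees in $I$
change, and they become at most $8D$. A cycle that does not lie in one copy of $H$
contains two edge-disjoint paths, each of which lies in one copy and joins distinct
vertices of $I$. So the girth remains $g$. The ratio $\|H\|/|H|$ is multiplied by at
least $(1-1/(4\Delta^g))^{-1}$, and hence the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
If $g$ is odd, then $C_g$ is the only connected strongly common graph of girth
$g$~\cite{KimL,Ver}, and it has chromatic number three. So let $g$ be even.

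By a theorem of Erd\H{o}s~\cite{Erd59}, there exists a connected graph $F$ with
chromatic number $\ell$ and no cycle shorter than $3g$. Let $s=|F|$, let $G$ be the
graph from Lemma~\ref{lm:seed}, and let $H$ be obtained from $G$ by
Lemma~\ref{lm:thicken} for a sufficiently large $D$. The graph $H$ is connected and
has girth $g$ and chromatic number $\ell$. Write $f=\|G\|$ and $e=\|H\|=Mf$, and note
that $M\ge D/f$. By~\eqref{eq:reflect}, every graphon $W$ satisfies
\begin{equation}
t(H,W)\ge t(G,W)^M.\label{eq:power}
\end{equation}

We apply Proposition~\ref{prop:criterion} with $\delta=\delta_s$ and
$\alpha=\alpha_s$. These constants do not depend on $D$, so~\eqref{eq:dense} holds if
$D$ is large. Condition~(a) for $H$ follows from Lemma~\ref{lm:seed},
\eqref{eq:power} and $\tau(C_g,W)\ge1$.

For~(b), let $W$ have density $1-q$, where $0<q\le1/3$. Lemma~\ref{lm:expand} gives
$t(G,1-W)\ge q^f-2^f\gamma_g(W)$. Using~\eqref{eq:power}, the convexity of
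$x\mapsto\max\{x,0\}^M$ and Lemma~\ref{lm:stable}, we obtain that
\[t(H,1-W)\ge q^e-Mq^{e-f}2^f\gamma_g(W)\ge q^e-M2^f12^gq^{e-f}\omega_g(W).\]If $D$, and hence $M$, is large, then $2M2^f12^g\le3^{(M/2-1)f}\le q^{f-e/2}$ for every
$q\le1/3$. This gives~(b), and so $H$ is strongly common.
\end{proof}

\section{Open problems}
\label{sec:open}

We first note that our results cannot be extended to three colors. Let $H$ be a
non-bipartite graph with $e$ edges and $c$ components, so that $|H|-c\ge2$. Let $W_1$
be the balanced complete bipartite graphon and let $W_2=W_3=(1-W_1)/2$. Then
\[\sum_{i=1}^3t(H,W_i)=2\cdot2^{-e}\cdot2^{c-|H|}<2^{-e}=t(K_2,W_1)^e.\]
Thus the three-color analogue of~\eqref{eq:strong} fails for every non-bipartite graph.

A full classification of strongly common graphs of even girth remains open, and we
mention two more specific questions. There are triangle-free graphs with $v$ vertices
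and chromatic number $\Omega(\sqrt v/\log v)$~\cite{Erd61}. Hence
Theorem~\ref{thm:main} yields arbitrarily large strongly common graphs $H$ with
$\chi(H)\ge|H|^{1/9}$. On the other hand, Corollary~\ref{cor:sub} implies that
$\chi(H)=O(|H|^{1/2})$ for all strongly common graphs $H$. We have not optimized the
exponent in Theorem~\ref{thm:main}, but our method does not seem to close this gap.

\begin{problem}
Does Theorem~\ref{thm:main} hold for all $n\ge|F|^{1+o(1)}$?
\end{problem}

Versteegen~\cite{Ver} asked for a bipartite strongly common graph that is not known
to be Sidorenko. In view of the recently announced counterexample to Sidorenko's
Conjecture~\cite{OAI26}, one can now ask for more.

\begin{problem}
Is there a bipartite strongly common graph that is not Sidorenko?
\end{problem}

\end{document}
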